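\documentclass[11pt,oneside,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\End}{End}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\Gg}{\mathcal{G}}
\newcommand{\Oo}{\mathcal{O}}

\begin{document}

\title[The Cuntz-Pimsner model for a graph of groups]{A short proof of the Cuntz-Pimsner model for graph of groups $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Mundey and Rennie that the $C^*$-algebra of a locally finite nonsingular graph of groups is gauge-equivariantly isomorphic to the Cuntz-Pimsner algebra of its amplified correspondence. We show that this correspondence comes from homomorphisms between corners of its coefficient algebra, and so is generated by one elementary tensor for each edge. The defining relations of the two $C^*$-algebras can then be matched directly.
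\end{abstract}

\maketitle

\section{Introduction}

This article gives a short, self-contained proof of the main theorem of Mundey and Rennie \cite[Theorem 4.1]{MR20}, which identifies the $C^*$-algebra $C^*(\Gg)$ of a graph of groups $\Gg$ with the Cuntz-Pimsner algebra $\Oo_E$ of an explicit correspondence $E$.

A graph of groups encodes an action of a group on a tree \cite{Ser80,Bas93}. Brownlowe, Mundey, Pask, Spielberg and Thomas \cite{BMPST17} defined $C^*(\Gg)$ by generators and relations, and showed that it is stably isomorphic to the crossed product for the action on the boundary of that tree.

Descriptions of such crossed products as Cuntz-Krieger or Cuntz-Pimsner algebras go back to Spielberg \cite{Spi91}, for free products of cyclic groups, and to Okayasu \cite{Oka02,Oka05}, for amalgams and graphs of groups of finite type. Hasegawa \cite{Has16} obtained an analogue for reduced amalgamated free products of $C^*$-algebras. The theorem of \cite{MR20} allows arbitrary countable vertex and edge groups, and it yields a six-term sequence for the $K$-theory of $C^*(\Gg)$. Another route to $K$-theory, which does not pass through $\Oo_E$, is taken in \cite{BSTW23}.

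The only proof of the theorem in this generality that we know of is the original one. It puts coordinates on $E$ using group action cocycles, works out the module operations on point masses, and finds a frame. It then builds a homomorphism in each direction and checks that the two are mutually inverse.

Our proof needs no cocycles, no frame and no coordinates on $E$. In Section~\ref{sec:corr} we observe that the coefficient algebra $A$ contains projections $p_f$ and $q_f$, indexed by the edges, together with homomorphisms $\theta_f\colon p_fAp_f\to q_fAq_f$, such that
\[
E\cong\bigoplus_{f} Ap_f\otimes_{\theta_f}q_fA .
\]
In Section~\ref{sec:model} we show that the Cuntz-Pimsner algebra of any correspondence of this form is obtained from $A$ by adjoining partial isometries that implement the $\theta_f$. That argument does not involve groups. Of the four relations defining $C^*(\Gg)$, two present the algebra $A$, and the other two say that the edge generators implement the $\theta_f$. The theorem follows.

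Several ingredients have precedents. The isomorphism is the one found in \cite{MR20}: our elements $v_{x,g}$ and $\xi_f$ give the generators called $V_{x,g}$ and $T_f$ there. Lemma~\ref{lem:A} is a finite-index form of the Mackey--Green imprimitivity theorem \cite[Theorem C.23]{RW98}, which also appears in \cite{MR20}; we prove it directly. Each summand above is Paschke's GNS correspondence \cite{Pas73} for the completely positive map $a\mapsto\theta_f(p_fap_f)$. Proposition~\ref{prop:corners} is thus a variant, for a family of maps, of the known descriptions of crossed products by transfer operators and completely positive maps as Cuntz-Pimsner algebras \cite{BR06,Kwa14}. Its relations are those of an HNN extension by partial maps (cf.\ \cite{Ued06}). Finally, Hasegawa's correspondence \cite[Section 4.2]{Has16} is also a sum of tensor products with complementary corners, although he identifies its algebra by the gauge-invariant uniqueness theorem, which we do not use.

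\section{Preliminaries}
\label{sec:prelims}

\subsection{Graphs of groups}
A \emph{graph} $\Gamma$ has countable sets $\Gamma^0$ of vertices and $\Gamma^1$ of edges, maps $r,s\colon\Gamma^1\to\Gamma^0$, and a fixed-point-free involution $e\mapsto\ol e$ of $\Gamma^1$ with $s(e)=r(\ol e)$. We write $\Gamma^2$ for the set of pairs of edges $fe$ with $s(f)=r(e)$.

\begin{dfn}
A \emph{graph of groups} $\Gg=(\Gamma,G)$ is a connected graph $\Gamma$ with discrete groups $G_x$ for $x\in\Gamma^0$, discrete groups $G_e=G_{\ol e}$ for $e\in\Gamma^1$, and injective homomorphisms $\alpha_e\colon G_e\to G_{r(e)}$. It is \emph{locally finite} if every set $r^{-1}(x)$ and every index $[G_{r(e)}:\alpha_e(G_e)]$ is finite. It is \emph{nonsingular} if $\alpha_e$ is not surjective whenever $e$ is the only edge with range $r(e)$.
\end{dfn}

Throughout, $\Gg$ is a locally finite nonsingular graph of countable groups. As is implicit in \cite{MR20}, $\Gamma$ has at least one edge, so every vertex is the source of an edge. For each edge $e$ we fix a transversal $\Sigma_e$ for $G_{r(e)}/\alpha_e(G_e)$ containing $1$.

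\subsection{The $C^*$-algebra of a graph of groups}
A \emph{partial unitary representation} of a group in a $C^*$-algebra $C$ is a map $g\mapsto U_g\in C$ with $U_gU_h=U_{gh}$ and $U_g^*=U_{g^{-1}}$.

\begin{dfn}[\cite{BMPST17}]
A \emph{$\Gg$-family} $(U,S)$ in $C$ consists of partial unitary representations $g\mapsto U_{x,g}$ of the groups $G_x$, and partial isometries $S_e$ for $e\in\Gamma^1$, such that
\begin{enumerate}[label=(G\arabic*),itemsep=0.4em]
\item\label{G1} $U_{x,1}U_{y,1}=0$ for $x\ne y$;
\item\label{G2} $U_{r(e),\alpha_e(k)}S_e=S_eU_{s(e),\alpha_{\ol e}(k)}$ for $k\in G_e$;
\item\label{G3} $U_{s(e),1}=S_e^*S_e+S_{\ol e}S_{\ol e}^*$;
\item\label{G4} $S_e^*S_e=\sum U_{s(e),\mu}S_fS_f^*U_{s(e),\mu}^*$, where the sum is over the pairs $(f,\mu)\neq(\ol e,1)$ with $r(f)=s(e)$ and $\mu\in\Sigma_f$.
\end{enumerate}
The algebra $C^*(\Gg)$ is generated by a $\Gg$-family $(u,s)$ that is universal: every $\Gg$-family is its image under a $*$-homomorphism. The \emph{gauge action} of $z\in\mathbb T$ fixes each $u_{x,g}$ and multiplies each $s_e$ by $z$.
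\end{dfn}

\subsection{Correspondences and Cuntz-Pimsner algebras}
Our reference for Hilbert modules is \cite{Lan95}. A \emph{correspondence} over a $C^*$-algebra $A$ is a right Hilbert $A$-module $X$ with a $*$-homomorphism $\varphi\colon A\to\End_A(X)$ into the adjointable operators. The operators $\Theta_{\xi,\eta}\colon\zeta\mapsto\xi\cdot(\eta\mid\zeta)$ span a dense subspace of the compact operators $\End^0_A(X)$.

A \emph{representation} $(\pi,\psi)$ of $X$ in $C$ is a $*$-homomorphism $\pi\colon A\to C$ with a linear map $\psi\colon X\to C$ such that
\[
\psi(\varphi(a)\xi)=\pi(a)\psi(\xi),\qquad \psi(\xi\cdot a)=\psi(\xi)\pi(a),\qquad \psi(\xi)^*\psi(\eta)=\pi((\xi\mid\eta)).
\]
It induces a $*$-homomorphism $\psi^{(1)}\colon\End_A^0(X)\to C$ with $\psi^{(1)}(\Theta_{\xi,\eta})=\psi(\xi)\psi(\eta)^*$ \cite{Pim97,Kat04}.

Suppose that $\varphi(A)\subseteq\End_A^0(X)$. As in \cite{MR20}, a representation is \emph{covariant} if $\psi^{(1)}\circ\varphi=\pi$, and the \emph{Cuntz-Pimsner algebra} $\Oo_X$ is generated by a universal covariant representation $(i_A,i_X)$. The \emph{gauge action} of $z\in\mathbb T$ fixes $i_A(A)$ pointwise and multiplies each $i_X(\xi)$ by $z$.

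\section{The graph of groups correspondence}
\label{sec:corr}

\subsection{The amplified correspondence}
We recall the construction of \cite[Section 3]{MR20}. The canonical unitaries in a full group $C^*$-algebra are written $\epsilon_k$. For $e\in\Gamma^1$ put
\[
B_e=C^*(G_e),\qquad A_e=M_{\Sigma_e}(B_e).
\]
Let $F_e$ be the $A_e$--$B_e$-correspondence of columns over $B_e$ indexed by $\Sigma_e$, and let $F_e^*$ be the $B_e$--$A_e$-correspondence of rows. In both, the actions are by matrix multiplication and the inner product is $(y\mid y')=y^*y'$.

For $h=\mu\alpha_e(k)\in G_{r(e)}$ with $\mu\in\Sigma_e$, let $[h]_e$ be the column with $\epsilon_k$ in position $\mu$ and zeros elsewhere. These columns span a dense subspace of $F_e$, and
\[
([h]_e\mid[h']_e)=\begin{cases}\epsilon_k&\text{if }h^{-1}h'=\alpha_e(k),\\ 0&\text{if }h^{-1}h'\notin\alpha_e(G_e).\end{cases}
\]
So $F_e$ is the completion of $C_c(G_{r(e)})$ used in \cite{MR20}, and the \emph{translations} $[h]_e\mapsto[gh]_e$ define a unitary representation of $G_{r(e)}$ in $\End_{B_e}(F_e)=A_e$.

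For $fe\in\Gamma^2$, let $D_{fe}=F_e$ if $f\ne\ol e$, and let $D_{\ol ee}\subseteq F_e$ consist of the columns that vanish in position $1$. Then $D_{fe}$ is a $B_f$--$B_e$-correspondence, with $\epsilon_k\in B_f$ acting as translation by $\alpha_{\ol f}(k)$.

\begin{dfn}\label{dfn:E}
The \emph{amplified graph of groups correspondence} is the correspondence
\[
E=\bigoplus_{fe\in\Gamma^2}F_f\otimes_{B_f}D_{fe}\otimes_{B_e}F_e^*\qquad\text{over}\qquad A=\bigoplus_{e\in\Gamma^1}A_e,
\]
where the left action $\varphi$ of $A$ on the summand indexed by $fe$ is through the action of $A_f$ on $F_f$.
\end{dfn}

\subsection{The coefficient algebra}
For $g\in G_x$, let $v_{x,g}\in\bigoplus_{r(e)=x}A_e\subseteq A$ be translation by $g$ on each $F_e$ with $r(e)=x$. Let $p_e=[1]_e[1]_e^*\in A_e$ be the $(1,1)$ matrix unit. For $x=r(e)$ and $g,h\in G_x$ we have
\begin{equation}\label{eq:units}
v_{x,g}\,p_e\,v_{x,h}^*=[g]_e[h]_e^*.
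\end{equation}
If $g=\mu\alpha_e(k)$ and $h=\nu$, with $\mu,\nu\in\Sigma_e$, this is the matrix whose only nonzero entry is $\epsilon_k$ in position $(\mu,\nu)$.

\begin{dfn}
A \emph{vertex family} $(U,P)$ in $C$ consists of partial unitary representations $U_x$ of the groups $G_x$ satisfying \ref{G1}, and projections $P_e\le U_{r(e),1}$ commuting with $U_{r(e),\alpha_e(k)}$ for all $k\in G_e$, such that
\begin{equation}\label{eq:V}
U_{x,1}=\sum_{r(e)=x}\ \sum_{\mu\in\Sigma_e}U_{x,\mu}P_eU_{x,\mu}^*\qquad\text{for all }x\in\Gamma^0.
\end{equation}
\end{dfn}

\begin{lem}\label{lem:A}
The pair $(v,p)$ is a vertex family that generates $A$. Every vertex family $(U,P)$ in a $C^*$-algebra $C$ is the image of $(v,p)$ under a $*$-homomorphism $\pi\colon A\to C$.
\end{lem}

\begin{proof}
The projection $v_{x,1}$ is the unit of $\bigoplus_{r(e)=x}A_e$, so the first statement follows from \eqref{eq:units}.

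Given $(U,P)$, put $W_{\mu e}=U_{r(e),\mu}P_e$ for $\mu\in\Sigma_e$. These are partial isometries whose range projections are the summands in \eqref{eq:V}. Projections that sum to a projection are mutually orthogonal, so \eqref{eq:V} and \ref{G1} give
\[
W_{\mu e}^*W_{\nu f}=\delta_{e,f}\,\delta_{\mu,\nu}\,P_e .
\]
The unitary representation $k\mapsto U_{r(e),\alpha_e(k)}P_e$ of $G_e$ in $P_eCP_e$ extends to a $*$-homomorphism $\rho_e\colon B_e\to P_eCP_e$. Hence the maps
\[
A_e\ni(b_{\mu\nu})\longmapsto\sum_{\mu,\nu\in\Sigma_e}W_{\mu e}\,\rho_e(b_{\mu\nu})\,W_{\nu e}^*
\]
are $*$-homomorphisms with orthogonal ranges, and they combine to give $\pi\colon A\to C$. By \eqref{eq:units},
\[
\pi(v_{x,g}\,p_e\,v_{x,\nu}^*)=U_{x,g}P_eU_{x,\nu}^*\qquad(x=r(e),\ g\in G_x,\ \nu\in\Sigma_e).
\]
Taking $g=\nu=1$ gives $\pi(p_e)=P_e$. Replacing $g$ by $g\nu$ and summing over $e$ and $\nu$ gives $\pi(v_{x,g})=U_{x,g}$, by \eqref{eq:V} in $A$ and in $C$.
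\end{proof}

\subsection{The correspondence in terms of corners}
For $f\in\Gamma^1$ we identify $B_f$ with the corner $p_fAp_f$, and $F_f$ with the first column $Ap_f$ of $A_f$. Then $\epsilon_k=v_{r(f),\alpha_f(k)}p_f$. The projection
\[
q_f=v_{s(f),1}-p_{\ol f}
\]
commutes with $v_{s(f),\alpha_{\ol f}(k)}$ for every $k\in G_f$. So the universal property of $C^*(G_f)$ gives a unital $*$-homomorphism
\begin{equation}\label{eq:theta}
\theta_f\colon p_fAp_f\to q_fAq_f,\qquad \theta_f(v_{r(f),\alpha_f(k)}p_f)=q_f\,v_{s(f),\alpha_{\ol f}(k)}.
\end{equation}
We write $Ap_f\otimes_{\theta_f}q_fA$ for the tensor product over $p_fAp_f$, which acts on $q_fA$ through $\theta_f$.

\begin{lem}\label{lem:E}
As correspondences over $A$, we have $E\cong\bigoplus_{f\in\Gamma^1}Ap_f\otimes_{\theta_f}q_fA$.
\end{lem}

\begin{proof}
Let $fe\in\Gamma^2$. By definition $D_{fe}=q_fF_e$, with $B_f$ acting through $\theta_f$. Multiplying a column by a row, $d\otimes y\mapsto dy$, defines a map $D_{fe}\otimes_{B_e}F_e^*\to q_fA_e$. It respects the actions of $B_f$ and $A_e$, and its range spans $q_fA_e$. It preserves inner products, because $(d\otimes y\mid d'\otimes y')=y^*d^*d'y'=(dy)^*(d'y')$. Hence it is an isomorphism, and
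\[
\bigoplus_{r(e)=s(f)}D_{fe}\otimes_{B_e}F_e^*\cong\bigoplus_{r(e)=s(f)}q_fA_e=q_fA .
\]
Now tensor on the left with $F_f=Ap_f$ and sum over $f$.
\end{proof}

\section{The Cuntz-Pimsner model for $C^*(\Gg)$}
\label{sec:model}

We identify $E$ with the direct sum in Lemma~\ref{lem:E} and put $\xi_f=p_f\otimes q_f\in E$.

\begin{thm}[{\cite[Theorem 4.1]{MR20}}]\label{thm:main}
Let $\Gg$ be a locally finite nonsingular graph of countable groups, with amplified graph of groups correspondence $E$. There is a gauge-equivariant isomorphism $C^*(\Gg)\to\Oo_E$ such that $u_{x,g}\mapsto i_A(v_{x,g})$ and $s_e\mapsto i_E(\xi_e)$.
\end{thm}

We first describe the covariant representations of $E$. Only two features of $A$ matter for this: $p_fAp_{f'}=0$ for $f\ne f'$, and the $p_f$ generate $A$ as an ideal. Both hold because $p_f$ is a matrix unit in the summand $A_f$.

\begin{prop}\label{prop:corners}
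Let $A$ be any $C^*$-algebra, with families of projections $(p_f)$ and $(q_f)$ and unital $*$-homomorphisms $\theta_f\colon p_fAp_f\to q_fAq_f$. Suppose that $p_fAp_{f'}=0$ for $f\neq f'$, and that the $p_f$ generate $A$ as a closed ideal. Let
\[
X=\bigoplus_fAp_f\otimes_{\theta_f}q_fA,\qquad \xi_f=p_f\otimes q_f .
\]
Then the vectors $\varphi(a)\xi_f\cdot c$ with $a,c\in A$ span a dense subspace of $X$, and $\varphi(A)\subseteq\End^0_A(X)$. Given a $*$-homomorphism $\pi\colon A\to C$ and elements $S_f\in C$, there is a covariant representation $(\pi,\psi)$ of $X$ with $\psi(\xi_f)=S_f$ for all $f$ if and only if
\begin{equation}\label{eq:S}
S_fS_f^*=\pi(p_f),\qquad S_f^*S_f=\pi(q_f),\qquad \pi(b)S_f=S_f\pi(\theta_f(b))
\end{equation}
for all $f$ and all $b\in p_fAp_f$.
\end{prop}

\begin{proof}
Density holds because $a\otimes c=\varphi(a)\xi_f\cdot c$ for $a\in Ap_f$ and $c\in q_fA$. For $a\in A$ and $b\in p_fAp_f$, the definition of the tensor product gives
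\begin{equation}\label{eq:xi}
(\xi_f\mid\varphi(a)\xi_{f'})=\delta_{f,f'}\,\theta_f(p_fap_f),\qquad \varphi(b)\xi_f=\xi_f\cdot\theta_f(b).
\end{equation}
So $\varphi(p_f)$ and $\Theta_{\xi_f,\xi_f}$ both send $\varphi(a)\xi_{f'}=\varphi(ap_{f'})\xi_{f'}$ to $\delta_{f,f'}\,\xi_f\cdot\theta_f(p_fap_f)$. Therefore
\begin{equation}\label{eq:rankone}
\varphi(p_f)=\Theta_{\xi_f,\xi_f},\qquad\text{and hence}\qquad\varphi(ap_fc^*)=\Theta_{\varphi(a)\xi_f,\,\varphi(c)\xi_f}\quad(a,c\in A).
\end{equation}
The elements $ap_fc^*$ span a dense subspace of $A$, so $\varphi(A)\subseteq\End^0_A(X)$. Applying a covariant representation to \eqref{eq:rankone} and \eqref{eq:xi} yields \eqref{eq:S}.

Conversely, assume \eqref{eq:S}. Then $S_f=\pi(p_f)S_f\pi(q_f)$, so
\[
S_f^*\pi(a)S_{f'}=S_f^*\pi(p_fap_{f'})S_{f'}=\delta_{f,f'}\,\pi(\theta_f(p_fap_f))=\pi\big((\xi_f\mid\varphi(a)\xi_{f'})\big).
\]
To a finite sum $\eta=\sum_i\varphi(a_i)\xi_{f_i}\cdot c_i$ associate $T=\sum_i\pi(a_i)S_{f_i}\pi(c_i)$. For two such sums the last display gives $T^*T'=\pi((\eta\mid\eta'))$, and in particular $\|T\|\le\|\eta\|$. So $\eta\mapsto T$ is well defined and extends to a linear contraction $\psi\colon X\to C$. By construction $(\pi,\psi)$ is a representation with $\psi(\xi_f)=S_f$. It is covariant because, by \eqref{eq:rankone},
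\[
\psi^{(1)}(\varphi(ap_fc^*))=\pi(a)S_fS_f^*\pi(c)^*=\pi(ap_fc^*).\qedhere
\]
\end{proof}

We now return to the graph of groups and regroup the relations \ref{G1}--\ref{G4}.

\begin{lem}\label{lem:regroup}
Let $U_x$ be partial unitary representations of the groups $G_x$ in $C$, let $S_e\in C$ be partial isometries, and put $P_e=S_eS_e^*$. Then $(U,S)$ is a $\Gg$-family if and only if $(U,P)$ is a vertex family and \ref{G2} and \ref{G3} hold.
\end{lem}

\begin{proof}
Both conditions include \ref{G1}--\ref{G3}, so assume these. By \ref{G3} we have $P_e\le U_{r(e),1}$ and $S_e^*S_e\le U_{s(e),1}$. Then \ref{G2} gives
\[
U_{r(e),\alpha_e(k)}P_eU_{r(e),\alpha_e(k)}^*=S_eU_{s(e),1}S_e^*=P_e,
\]
so $P_e$ commutes with $U_{r(e),\alpha_e(k)}$. The term omitted from the sum in \ref{G4} is $P_{\ol e}$. Adding it to both sides and using \ref{G3} shows that \ref{G4} for $e$ is equivalent to \eqref{eq:V} for $x=s(e)$. Every vertex is of this form.
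\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $\pi\colon A\to C$ is a $*$-homomorphism and that $S_f\in C$ satisfy $S_fS_f^*=\pi(p_f)$. Put $U_{x,g}=\pi(v_{x,g})$. The second relation in \eqref{eq:S} is then \ref{G3}. Given this, \eqref{eq:theta} shows that the third relation for $b=v_{r(f),\alpha_f(k)}p_f$ is \ref{G2}, and these elements $b$ span a dense subspace of $p_fAp_f$. The pair $(U,\pi(p))$ is a vertex family by Lemma~\ref{lem:A}, so Lemma~\ref{lem:regroup} gives
\begin{equation}\label{eq:match}
(\pi,S)\text{ satisfies \eqref{eq:S}}\quad\Longleftrightarrow\quad(U,S)\text{ is a $\Gg$-family}.
\end{equation}

By Proposition~\ref{prop:corners} and \eqref{eq:match}, the elements $i_A(v_{x,g})$ and $i_E(\xi_e)$ form a $\Gg$-family in $\Oo_E$. The algebra they generate contains each $i_A(p_e)=i_E(\xi_e)i_E(\xi_e)^*$, hence $i_A(A)$, hence $i_E(E)$. So they generate $\Oo_E$.

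Let $(U,S)$ be any $\Gg$-family in a $C^*$-algebra $C$. Lemmas~\ref{lem:regroup} and~\ref{lem:A} give $\pi\colon A\to C$ with $\pi(v_{x,g})=U_{x,g}$ and $\pi(p_e)=S_eS_e^*$. By \eqref{eq:match} and Proposition~\ref{prop:corners}, there is a covariant representation $(\pi,\psi)$ with $\psi(\xi_e)=S_e$. The induced $*$-homomorphism $\Oo_E\to C$ carries our $\Gg$-family to $(U,S)$.

Thus $\Oo_E$ has the universal property that defines $C^*(\Gg)$, which gives the isomorphism. The two gauge actions agree on the generators, so it is equivariant.
\end{proof}

\begin{rmk}
The proof is complete, and it did not use nonsingularity. That hypothesis serves to make $E$ full and $\varphi$ injective, so that $\Oo_E$ is also the algebra defined in \cite{Pim97} and in \cite{Kat04}. For completeness we verify these properties. Nondegeneracy of $\varphi$ is part of the density statement in Proposition~\ref{prop:corners}.

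For each edge $e$, some $q_f=(\xi_f\mid\xi_f)$ dominates a diagonal matrix unit of $A_e$. Indeed, take $f=\ol e$ if $|\Sigma_e|>1$, and otherwise let $\ol f$ be a second edge with range $r(e)$. So $E$ is full.

For injectivity, fix $f$ and put $x=s(f)$. Let $\lambda$ be the permutation representation of $G_x$ on the finite set $\Omega=\bigsqcup_{r(e)=x}G_x/\alpha_e(G_e)$, and let $\chi_e$ be the projection of $\ell^2(\Omega)$ onto the point mass at the trivial coset for $e$. Put $U_{x,g}=\lambda_g\otimes\epsilon_g$ and $P_e=\chi_e\otimes1$ for $r(e)=x$, and let all other generators be zero. This is a vertex family in $M_\Omega(\mathbb C)\otimes C^*(G_x)$, and the homomorphism $\pi$ of Lemma~\ref{lem:A} satisfies
\[
\pi(\theta_f(\epsilon_k))=(1-\chi_{\ol f})\lambda_{\alpha_{\ol f}(k)}\otimes\epsilon_{\alpha_{\ol f}(k)} .
\]
By nonsingularity, the complement in $\Omega$ of the trivial coset for $\ol f$ is nonempty. Its normalised indicator function is fixed by $\alpha_{\ol f}(G_f)$. Applying the corresponding vector state in the first factor turns $\pi\circ\theta_f$ into the map $C^*(G_f)\to C^*(G_x)$ induced by $\alpha_{\ol f}$. An inclusion of discrete groups induces an injection of full group $C^*$-algebras \cite[Proposition 1.2]{Rie74}, so $\theta_f$ is injective. If $\varphi(a)=0$, then \eqref{eq:xi} now gives $p_fcac'p_f=0$ for all $f$ and all $c,c'\in A$. So every matrix entry of $a$ vanishes, and $a=0$.
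\end{rmk}

\end{document}
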